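\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage{hyperref}

\hypersetup{colorlinks, linkcolor={teal}, citecolor={teal}, urlcolor={teal}}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\newcommand{\norm}[1]{\| #1 \|}

\begin{document}
\title{An elementary bound for rigid spherical designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a rigid $t$-design on $S^d$ has at most $3\max(t,2)^{d+1}$ points. This implies Kamio's inequality, and the same argument reproves the finiteness of rigid $t$-designs up to orthogonal transformations. The proof uses only the vanishing of the gradient at a minimum and a count of monomials.
\end{abstract}

\maketitle

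Fix positive integers $t,d$ and put $t'=\max(t,2)$. A \emph{$t$-design} is a nonempty finite subset of $S^d\subset\R^{d+1}$ on which every polynomial $P$ of degree at most $t$ has average $\int P\,d\mu$, where $\mu$ is the uniform probability measure on $S^d$.

Rigidity is a notion due to Bannai \cite{Ban87}.

\begin{definition}\label{rigid}
A $t$-design $\{v_1,\ldots,v_n\}$ of size $n$ is \emph{rigid} if, for some $\delta>0$, every $t$-design $\{w_1,\ldots,w_n\}$ of size $n$ with $\max_i\norm{w_i-v_i}\leq\delta$ is given by $w_i=\sigma v_i$ for a single $\sigma\in O(d+1)$.
\end{definition}

A design that is rigid with respect to $SO(d+1)$ is also rigid in this sense.

Kamio \cite{Kam24} proved inequality \eqref{kamio} below from Milnor's bound on the Betti numbers of real varieties \cite{Mil64}, and deduced Bannai's finiteness conjecture through a theorem of Lyubich and Vaserstein \cite{LV93}. We need neither result, nor the Morse theory and B\'ezout's theorem behind Milnor's bound. Instead we adapt an argument of G\"orlach, Riener and Wei{\ss}er \cite[Theorem~14]{GRW16}, who perturb a multisymmetric polynomial by a sum of powers to bound the number of distinct rows of a minimizer. The next lemma is the standard count used there. Perturbations of this kind are also a standard way to find a point in each component of a real variety \cite[Chapter~12]{BPR06}, and we replace constraints by a penalty as in \cite{McS73}. What is added here is the localization near a rigid design and a penalty suited to the sphere.

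\begin{lemma}\label{count}
Give the variables $x_1,\ldots,x_m$ positive integer weights. Suppose that, for each $j$, the polynomial $p_j\in\R[x_1,\ldots,x_m]$ has smaller weighted degree than $x_j^{r_j}$. Then the system $x_j^{r_j}=p_j$ $(1\leq j\leq m)$ has at most $r_1\cdots r_m$ real solutions.
\end{lemma}

\begin{proof}
Let $Z$ be a finite set of solutions. Replacing a factor $x_j^{r_j}$ of a monomial by $p_j$ lowers the weighted degree and does not change the values on $Z$. By interpolation, every function on $Z$ is a polynomial. Hence the $r_1\cdots r_m$ monomials divisible by no $x_j^{r_j}$ span $\R^Z$, which has dimension $\#Z$.
\end{proof}

\begin{theorem}
The size $n$ of a rigid $t$-design on $S^d$ satisfies $n\leq 3(t')^{d+1}$. In particular, if $n\geq d+2$ and $k=(d+1)(n-d-1)$, then
\begin{equation}\label{kamio}
t'(2t'-1)^{k-1}\geq (n-d-1)!.
\end{equation}
Moreover, the rigid $t$-designs on $S^d$ form finitely many classes under $O(d+1)$.
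\end{theorem}

The condition $n\geq d+2$ is implicit in \cite{Kam24}, since \eqref{kamio} is false for $n=d+1$ and undefined for smaller $n$.

\begin{proof}
For $y=(y_1,\ldots,y_n)\in(\R^{d+1})^n$, put
\[
g_P(y)=\sum_{i=1}^n P(y_i)-n\int P\,d\mu,\qquad
H(y)=\frac12\sum_P g_P(y)^2+\frac38\sum_{i=1}^n\bigl|\norm{y_i}^2-1\bigr|^{4/3},
\]
where $P$ runs over the monomials of degree at most $t$ in $d+1$ variables. The function $H$ is nonnegative and $C^1$, and distinct points $y_1,\ldots,y_n$ form a $t$-design exactly when $H(y)=0$. For a positive integer $r$ and $\varepsilon>0$, put
\[
H_\varepsilon(y)=H(y)-\frac{\varepsilon}{r+1}\sum_{i,j}y_{i,j}^{r+1}.
\]
Let $z_i$ be the real cube root of $\norm{y_i}^2-1$. Differentiation shows that a critical point of $H_\varepsilon$ satisfies, for all $i$ and $j$,
\begin{equation}\label{critical}
\varepsilon y_{i,j}^r=z_iy_{i,j}+\sum_P g_P(y)\,(\partial_jP)(y_i),\qquad z_i^3=\norm{y_i}^2-1.
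\end{equation}

Let $\{v_1,\ldots,v_n\}$ be a rigid $t$-design, and let $K$ be the compact $O(d+1)$-orbit of $v=(v_1,\ldots,v_n)$. Take any $\delta$ as in Definition~\ref{rigid} that is less than half the distance between any two of the $v_i$. Let $U$ be the open $\delta$-neighborhood of $K$ for the norm $\max_i\norm{y_i}$. Every $y\in\overline U$ has distinct entries $y_1,\ldots,y_n$. If also $H(y)=0$, then an orthogonal image of $y$ is a $t$-design within $\delta$ of $v$, so $y\in K$ by rigidity. Thus $H>0$ on the compact set $\partial U$, whereas $H(v)=0$. For small $\varepsilon$ we still have $H_\varepsilon(v)<\min_{\partial U}H_\varepsilon$, so the minimum of $H_\varepsilon$ on $\overline U$ is attained in $U$. Therefore, for each $r$,
\begin{equation}\label{exists}
\text{$H_\varepsilon$ has a critical point in $U$ for all sufficiently small $\varepsilon>0$.}
\end{equation}

To bound $n$, take $r=t'$ and fix such an $\varepsilon$ and a critical point $y\in U$. The numbers $c_P=g_P(y)$ do not depend on $i$. So, by \eqref{critical}, the $n$ distinct points $(y_i,z_i)$ all solve the same system in $(x,z)\in\R^{d+1}\times\R$:
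\[
\varepsilon x_j^{t'}=zx_j+\sum_P c_P\,\partial_jP(x)\quad(1\leq j\leq d+1),\qquad z^3=\norm{x}^2-1.
\]
Give each $x_j$ weight $4$ and give $z$ weight $3$. Since $4t'>\max(7,4t-4)$ and $9>8$, Lemma~\ref{count} yields $n\leq3(t')^{d+1}$.

As $\frac32t'\leq 2t'-1$, it follows that $n/2\leq(2t'-1)^{d+1}$. If $N=n-d-1\geq1$, the AM--GM inequality for $2,3,\ldots,N$ now gives \eqref{kamio}:
\[
N!\leq\Bigl(\frac{N+2}{2}\Bigr)^{N-1}\leq\Bigl(\frac n2\Bigr)^{N-1}\leq(2t'-1)^{k-d-1}\leq t'(2t'-1)^{k-1}.
\]

Since $n$ is bounded, it suffices to prove finiteness for each fixed $n$. Take $r=2t'$ and regard \eqref{critical} as a system in all the variables $y_{i,j}$ and $z_i$, each of weight $1$. Since $2t'>\max(2,2t-1)$ and $3>2$, Lemma~\ref{count} shows that $H_\varepsilon$ has at most $M=3^n(2t')^{n(d+1)}$ critical points, for every $\varepsilon>0$. Any $M+1$ pairwise inequivalent rigid $t$-designs of size $n$ would have disjoint compact orbits $K$, and hence disjoint neighborhoods $U$ for small $\delta$. By \eqref{exists}, a single $H_\varepsilon$ would then have $M+1$ critical points. So there are at most $M$ classes of size $n$.
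\end{proof}

\end{document}
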